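\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vf}{\varphi}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Lee--Yang Property of Excited States, \\ and Oscillation Theorem for the Quantum Toda Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\begin{quote}{\small
We prove that the Fourier transform of every eigenfunction of a one-dimensional Schr\"odinger operator has only real, simple zeros if the potential is an even confining polynomial whose critical points are purely imaginary. This extends the Lee--Yang property from the ground state of the single-well quartic oscillator to all its excited states, and to all oscillators $x^{2M}$. For single wells of degree at most six, the condition is necessary if the property is to hold for all $\hbar$.
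We then show that the Baxter functions of the closed Toda chain have only real, simple zeros, for any number of particles and any coupling. Counting these zeros between the roots of the transfer matrix gives a bijection from the eigenstates of the $N$-particle chain to $\BZ_{\geq0}^{N-1}$, and the energy increases strictly with each quantum number.}
\end{quote}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Sturm's theory describes the zeros of wave functions in position space. In momentum space the Schr\"odinger equation becomes a differential equation of higher order, or a difference equation, and Sturm's theory no longer applies. We are going to locate and count the zeros for two families of such equations. Both have the form
\begin{equation}\label{main}
P(\pa_k)\,\vf(k)=t(k)\,\vf(k)\,,
\end{equation}
with $t$ a polynomial. For anharmonic oscillators $P$ is a polynomial. For the Toda chain $P$ is trigonometric, and \eqref{main} is Baxter's equation.

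\subsection{Lee--Yang Property of Excited States}

Let $V$ be an even real polynomial with positive leading coefficient. We denote the eigenvalues of $-\hbar^2\pa_x^2+V(x)$ by $E_0<E_1<\dots$, the eigenfunctions by $\psi_n$, and put
\begin{equation}
\vf_n(k)=\int_\BR\psi_n(x)\,e^{-\ii kx/\hbar}\,dx\,.
\end{equation}
The functions $\vf_n$ are entire. We say that $\psi_n$ has the Lee--Yang property if $\vf_n$ has only real zeros.

The Hermite functions have this property. For quartic $V$ it holds for the ground state, as a consequence of the theorem of Simon and Griffiths \cite{SG}, see also \cite{LS}. That proof approximates the path integral by ferromagnets, which limits it in two ways. It needs a positive measure, and so does not apply to excited states. It also needs the weights $e^{-\epsilon V(x)-bx^2}$ to have the Lee--Yang property for large $b$, which by Newman's classification \cite{New} fails when $\deg V\geq 6$. We know of no earlier result for the excited states of the quartic oscillator, or for the ground state of $V=x^6$. We will prove:
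\begin{quote}
(LY) {\it If all zeros of $V'$ are purely imaginary, then all zeros of $\vf_n$ are real and simple, for every $n\geq0$ and every $\hbar>0$.}
\end{quote}
Here and below $0$ counts as purely imaginary. The result covers $V=x^{2M}$, and $V=x^4+ax^2$ with $a\geq0$. For these potentials we also show that $\vf_n$ has exactly $n$ zeros in the classically allowed range of momenta. For single wells of degree at most six, we prove that the hypothesis of (LY) is necessary.

\subsection{Oscillation Theorem for the Closed Toda Chain}

The closed Toda chain has the Hamiltonian
\begin{equation}\label{Toda}
\mathsf H=\sum_{j=1}^N\Big(\frac{p_j^2}{2}+\La^2e^{q_j-q_{j+1}}\Big),\qquad q_{N+1}=q_1\,,
\end{equation}
with $N\geq2$ and $\La>0$. We work at zero total momentum. The eigenvalues of the conserved quantities in a joint eigenstate are the coefficients of a real polynomial $t(\la)=\prod_{k=1}^N(\la-\tau_k)$ with $\sum_k\tau_k=0$, and the energy is $\frac12\sum_k\tau_k^2$. To the eigenstate belongs an entire solution $Q$ of the Baxter equation
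\begin{equation}\label{Baxter}
\La^N\big(\ii^NQ(\la+\ii\hbar)+\ii^{-N}Q(\la-\ii\hbar)\big)=t(\la)\,Q(\la)\,.
\end{equation}

Exact quantization conditions for $t$ have been known for a long time \cite{Gut,GP,KL,An}, and they have been rewritten as Bethe equations in \cite{NS,KT}. They are transcendental equations. They do not by themselves tell us whether the $\tau_k$ are real, or how to enumerate their solutions. The semiclassical analysis of \cite{GP,Smi} suggests an answer: the zeros of $Q$ should fill the classically allowed intervals of the real axis, and their numbers in the bounded intervals should be the quantum numbers. We are not aware of a proof of this picture at finite $\hbar$, and will show that it is exact.
\begin{quote}
(OT) {\it For all $N$, $\La$ and $\hbar$, the zeros of $Q$ and the roots $\tau_1<\dots<\tau_N$ are real and simple. Let $n_i$ be the number of zeros of $Q$ between $\tau_i$ and $\tau_{i+1}$. For each $\mathbf n=(n_1,\dots,n_{N-1})\in\BZ_{\geq0}^{N-1}$ there is exactly one joint eigenstate with these numbers. Its energy is a strictly increasing function of each $n_i$.}
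\end{quote}

\subsection{Further Connections}

Arguing at a zero of largest imaginary part is an old idea. P\'olya \cite{Pol} used a difference equation in this way for the function $K_{\ii\la}(a)$. De Bruijn \cite{dB} proved that the Fourier transform of $e^{-V}$ has only real zeros under the same hypothesis on $V$ as in (LY). We borrow his strip-shrinking inequality in Section \ref{sec:Toda-real}. For eigenfunctions, the point is that \eqref{main} at a zero of $\vf$ involves only the derivatives of $P$, and does not involve $t$ at all.

The complex zeros of the $\psi_n$ themselves were located for quartic potentials in \cite{EGS}. For polynomial solutions, the counterparts of (OT) are the Heine--Stieltjes theorem and its generalization by Br\"and\'en \cite{Bra}. Our use of a counting function with particles and holes follows \cite{YY}. Order-preserving iterations on infinite sequences of zeros were used by Avila \cite{Avi} for a different spectral problem. What makes such an iteration work here is that any one eigenstate, with its zeros renumbered, supplies upper and lower barriers for all the others.

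We do not classify all potentials with the Lee--Yang property. The converse to (LY) is not settled here for multiple wells, or in degree eight and higher.

\subsection{Summary of Contents}

Section \ref{sec:general} treats the equation \eqref{main} with polynomial $P$ in general. Section \ref{sec:osc} applies the result to anharmonic oscillators, proving (LY) and its partial converse. In Section \ref{sec:Toda} we recall the quantization conditions of the Toda chain and prove that the zeros are real. The classification of the eigenstates, completing the proof of (OT), is given in Section \ref{sec:class}. The two appendices contain the asymptotic estimates.

\section{Zeros of Entire Solutions}\label{sec:general}

We call an entire function real if it is real on $\BR$, and write $\pa=d/dk$.

\subsection{A Class of Entire Functions}

Let $\CP$ be the set of entire functions $f\not\equiv0$ of order less than $2$ which are locally uniform limits of polynomials without zeros in the open upper half-plane. By Hurwitz's theorem, such an $f$ has no zeros there either.

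A real entire function of order less than $2$ with all zeros in $|\Im k|\leq\Delta$ is a limit of real polynomials with zeros in the same strip. To see this, truncate the Hadamard product, keeping conjugate zeros together, and replace the real exponential $e^{bk}$ by $(1+bk/m)^m$. The following facts are classical.

\begin{lem}\label{lem:P}
Let $f\in\CP$ and $r\in\BR$.
\begin{enumerate}
\item[(i)] The function $(\pa-r)f$ belongs to $\CP$ or vanishes identically.
\item[(ii)] If $f$ is not a constant multiple of a real function, then $f'(k)/f(k)\notin\BR$ for every real $k$ with $f(k)\neq0$.
\item[(iii)] If $f$ is real and not of the form $Ce^{bk}$, then a zero of $(\pa-r)f$ of order $m\geq2$ is a zero of $f$ of order $m+1$.
\end{enumerate}
\end{lem}
\begin{proof}
A non-constant approximating polynomial $p$ satisfies $\Im(p'/p)<0$ in the upper half-plane. This gives (i).

For (ii), suppose first that $f$ has a zero $z$ with $\Im z<0$. The approximating polynomials have zeros tending to $z$, so that $\Im f'(k)/f(k)\leq\Im(k-z)^{-1}<0$. Otherwise $f$ is $Ce^{bk}$ times a real function, with $\Im b\neq0$ by assumption, and $\Im f'/f=\Im b$ on $\BR$.

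In (iii) the zeros of $f$ and of $(\pa-r)f$ are real. Away from the zeros $z$ of $f$ we have $(f'/f)'=-\sum_z(k-z)^{-2}<0$ on $\BR$. A multiple zero of $(\pa-r)f$ is therefore a zero of $f$, and there the order drops by exactly one.
\end{proof}

We shall use repeatedly the following elementary fact:
\begin{quote}
$(*)$ A sum $\sum_jp_j(k)e^{r_jk}$, with polynomials $p_j$ and real $r_j$, which tends to zero at both ends of a horizontal line vanishes identically.
\end{quote}
It ensures in particular that a product of operators $\pa-r$, applied to a non-zero function decaying at both ends of $\BR$, never produces a function of the form $Ce^{bk}$ with $b$ real.

\subsection{Reality and Simplicity}

\begin{propn}\label{prop:key}
Let $P$ be a real polynomial of degree $d\geq2$ such that $P'$ has only real zeros, and let $t$ be entire. Let $\vf\not\equiv0$ be a real entire solution of \eqref{main} of order less than $2$, which tends to zero at both ends of every horizontal line. Assume that for each $\epsilon>0$ only finitely many zeros of $\vf$ satisfy $\Im k\geq\epsilon$. Then:
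\begin{enumerate}
\item[(a)] All zeros of $\vf$ are real.
\item[(b)] All zeros of $\vf$ are simple.
\item[(c)] If $P$ itself has only real zeros, all zeros of $t\vf$ are simple.
\end{enumerate}
\end{propn}

\begin{proof}
Since \eqref{main} is an ordinary differential equation of order $d$, every zero of $\vf$ has order less than $d$.

(a) Suppose that there are non-real zeros. Then there is one, $k_0=x_0+\ii\Delta$, with largest imaginary part $\Delta>0$. Let $\mu$ be its order, so that $1\leq\mu<d$, and write $\vf=(k-k_0)^\mu g$. Evaluating \eqref{main} at $k_0$ with Leibniz's rule gives
\begin{equation}\label{at-zero}
\big(P^{(\mu)}(\pa)g\big)(k_0)=0\,.
\end{equation}
By Rolle's theorem, $P^{(\mu)}(\pa)=C\prod_{j=1}^{d-\mu}(\pa-r_j)$ with real $r_j$ and $C\neq0$. Put
\[
f_0(k)=g(k+\ii\Delta)\,,\qquad f_j=(\pa-r_j)f_{j-1}\,.
\]
We have $f_0\in\CP$ and $f_0(x_0)\neq0$.

None of the $f_j$ is a constant multiple of a real function. Indeed, write $f^*(k)=\overline{f(\bar k)}$, and suppose that $f_j=cf_j^*$ with $|c|=1$. Then $f_0-cf_0^*$ is annihilated by $\prod_{i\leq j}(\pa-r_i)$, and it vanishes by $(*)$. This is impossible, because $f_0$ vanishes at $x_0-2\ii\Delta$ and has no zeros in the upper half-plane.

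Parts (i) and (ii) of Lemma \ref{lem:P} now show inductively that $f_j\in\CP$ and $f_j(x_0)\neq0$ for all $j$. For $j=d-\mu$ this contradicts \eqref{at-zero}.

(b) Suppose that $k_0\in\BR$ is a multiple zero. For $j=1,2$ put $g_j=\vf/(k-k_0)^j\in\CP$ and $G_j=P'(\pa)g_j$. Applying $[P(\pa),k]=P'(\pa)$ twice, we find
\[
t\vf=(k-k_0)^2P(\pa)g_2+(k-k_0)G_2+G_1\,.
\]
It follows that $G_1(k_0)=0$ and $G_1'(k_0)=-G_2(k_0)$. If $k_0$ were a multiple zero of $G_1$, then Lemma \ref{lem:P}(iii), used $d-1$ times, would make it a zero of $g_1$ of order at least $d+1$. So the zero is simple, and
\begin{equation}\label{wrong-sign}
\frac{G_1(k)}{G_2(k)}=-(k-k_0)+O\big((k-k_0)^2\big)\,.
\end{equation}
On the other hand, $g_1-zg_2=(k-k_0-z)g_2$ belongs to $\CP$ whenever $\Im z<0$. By Lemma \ref{lem:P}(i), $G_1-zG_2$ then has no zeros in the upper half-plane. Hence $G_1/G_2$ takes no values with negative imaginary part there. This contradicts \eqref{wrong-sign}.

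(c) By Lemma \ref{lem:P}(iii), a multiple zero of $t\vf=P(\pa)\vf$ would be a zero of $\vf$ of order at least $d+2$.
\end{proof}

\section{Anharmonic Oscillators in Momentum Space}\label{sec:osc}

\subsection{Proof of (LY)}

Rescaling $x$ and $V$ does not affect the hypothesis of (LY). We may therefore take $\hbar=1$ and $V=x^{2M}+\dots$. The case $M=1$ is that of the Hermite functions. For $M\geq2$ we need to know where the large zeros are.

\begin{lem}\label{lem:saddle}
Let $V$ be an even real monic polynomial of degree $2M\geq4$. Then $\vf_n$ has order at most $1+1/M$, and for each $\epsilon>0$ it has only finitely many zeros with $|\Im k|\geq\epsilon$.
\end{lem}
The proof is given in Appendix \ref{app:saddle}.

\begin{propn}\label{prop:LY}
Let $V$ be an even real polynomial with positive leading coefficient, such that $V'$ has only purely imaginary zeros. Then all zeros of all $\vf_n$ are real and simple.
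\end{propn}
\begin{proof}
The eigenfunction $\psi_n$ can be taken real, and it is even or odd. So $\vf_n$ is real up to a constant factor. It tends to zero along horizontal lines by the Riemann--Lebesgue lemma. The Fourier transform of the Schr\"odinger equation reads
\begin{equation}\label{momentum}
P(\pa)\vf_n=\big(E_n-V(0)-k^2\big)\vf_n\,,\qquad P(s)=V(\ii s)-V(0)\,.
\end{equation}
The polynomial $P$ is real, and $P'(s)=\ii V'(\ii s)$ has only real zeros. In view of Lemma \ref{lem:saddle}, Proposition \ref{prop:key} applies.
\end{proof}

The next two corollaries use a standard continuity property. Suppose that continuous potentials $V_m$ converge locally uniformly to $V$, and that they are all bounded below by one continuous function tending to $+\infty$. Then the $n$-th eigenvalues converge, and so do the normalized eigenfunctions in $L^2$, up to sign. Agmon's estimate bounds $\int e^{A|x|}|\psi_n|^2dx$ uniformly in $m$ for each $A$. The functions $\vf_n$ therefore converge locally uniformly on $\BC$.

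\begin{cor}
All $\vf_n$ have only real zeros if $V$ is an even entire function with
\[
V'(x)=c\,x^{2j+1}e^{\gamma x^2}\prod_i\Big(1+\frac{x^2}{a_i^2}\Big),
\]
where $c>0$, $j\in\BZ_{\geq0}$, $\gamma\geq0$, $a_i>0$ and $\sum_ia_i^{-2}<\infty$.
\end{cor}
\begin{proof}
Truncate the product and replace $e^{\gamma x^2}$ by $(1+\gamma x^2/m)^m$. Then apply Proposition \ref{prop:LY} and Hurwitz's theorem.
\end{proof}

\subsection{Counting the Zeros}

\begin{cor}
Let $V(x)=c\,x^2\prod_{j=1}^{M-1}(x^2+a_j^2)$ with $c>0$ and $a_j\geq0$. Then $\vf_n$ has exactly $n$ zeros in the interval $k^2<E_n$, and none at its endpoints.
\end{cor}
\begin{proof}
For $M=1$ this is a classical property of the Hermite functions. For $M\geq2$, the polynomial $P$ in \eqref{momentum} has only real zeros. By Proposition \ref{prop:key}(c), $\vf_n$ does not vanish at $\pm\sqrt{E_n}$. The same holds for each of the potentials
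\[
V_\sigma(x)=c\,x^2\prod_j\big(1-\sigma+\sigma(x^2+a_j^2)\big)\,,\qquad 0\leq\sigma\leq1\,.
\]
Along this family all zeros of $\vf_n$ are real, and none crosses $\pm\sqrt{E_n}$. The number of zeros in the disc $|k|^2<E_n$ is therefore constant. At $\sigma=0$ it equals $n$.
\end{proof}

\subsection{Necessity of the Condition}

\begin{propn}\label{prop:converse}
Let $V$ be an even real polynomial of degree $2M\geq4$ with $V'(x)>0$ for $x>0$. If all $\vf_n$ have only real zeros for all $\hbar>0$, then $V'(x)/x$ has a purely imaginary zero. If $M\leq3$, it follows that all zeros of $V'$ are purely imaginary.
\end{propn}
\begin{proof}
Fix $E>V(0)$. By Weyl's law we may choose eigenvalues tending to $E$ as $\hbar\to0$. Let $\vf$ be the corresponding Fourier transforms, and put $X_\hbar=\ii\hbar\,\vf'/\vf$. By Lemma \ref{lem:saddle} and Hadamard's factorization, $X_\hbar$ maps the upper half-plane into the right half-plane. It is positive on the positive imaginary axis. The functions $X_\hbar/X_\hbar(\ii)$ thus form a normal family.

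We have $(\ii\hbar\pa)^j\vf/\vf=(X_\hbar+\ii\hbar\pa)^j1$, and $V(\ii\hbar\pa)\vf/\vf\to E-k^2$. If $X_\hbar(\ii)$ were unbounded, dividing this relation by $X_\hbar(\ii)^{2M}$ would give a contradiction in the limit. A subsequence of $X_\hbar$ therefore converges to a holomorphic function $X$ on the upper half-plane with $V(X(k))=E-k^2$.

Write $V(x)=v(x^2)$, and regard $U=X^2$ as a function of $w=E-k^2$. It is holomorphic on $\BC\setminus(-\infty,E]$, is positive for $w>E$, and satisfies $v(U(w))=w$. Suppose that $v'$ has no zero in $(-\infty,0]$. Then $v'>0$ on $\BR$, so $v$ has a real-analytic inverse on $\BR$. This inverse agrees with $U$ for $w>E$, and so continues $U$ across the cut. Thus $U$ is entire with $v\circ U=\mathrm{id}$, which is impossible since $\deg v\geq2$.

If $M\leq3$, then $\deg v'\leq2$. Having one real zero, $v'$ has only real zeros, and none of them is positive.
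\end{proof}

For instance, the conclusion of (LY) fails for $V=x^6+x^2$.

\begin{rem}
The Lee--Yang property of the ground state does not imply that of the excited states. For $V=x^6-7x^2$ and $\hbar=1$ one has
\[
\psi_0=(x^2+2^{-1/2})\,e^{-x^4/4}\,,\qquad\psi_2=(x^2-2^{-1/2})\,e^{-x^4/4}\,.
\]
The Fourier transform of $e^{-x^4/4}$ has only real zeros \cite{dB}. By Lemma \ref{lem:P}(i), so has $\vf_0$. However, $\int\psi_2\,dx<0$, because $2\Gamma(\frac34)/\Gamma(\frac14)=0.675\ldots<2^{-1/2}$. As $\int\psi_2e^{hx}dx\to+\infty$ for $h\to\infty$, the function $\vf_2$ has a zero on the positive imaginary axis.
\end{rem}

\section{Baxter Functions of the Closed Toda Chain}\label{sec:Toda}

From now on $\hbar=1$, which is achieved by rescaling $\la$ and $\La$.

\subsection{Quantization Conditions}\label{sec:qc}

We recall the known description of the spectrum \cite{Gut,GP,KL,An}, following the presentations in \cite{KT} and \cite[Section 2]{BRT}. Let $t(\la)=\prod_k(\la-\tau_k)$ be a real polynomial with $\sum_k\tau_k=0$. Define
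\begin{equation}\label{AB}
A(\la)=\frac{\La^{-\ii N\la}\,K(\la)}{\prod_{k=1}^N\Gamma\big(1-\ii(\la-\tau_k)\big)}\,,\qquad B(\la)=\overline{A(\bar\la)}\,.
\end{equation}
Here $K$ is Gutzwiller's semi-infinite determinant. It solves
\[
K(\la-\ii)=K(\la)-\frac{\La^{2N}K(\la+\ii)}{t(\la)\,t(\la+\ii)}\,,
\]
and tends to $1$ uniformly as $\la\to\infty$ in any half-plane $\Im\la\geq-C$. We take the following results from the cited works.
\begin{enumerate}
\item[(Q1)] The functions $A$ and $B$ are entire, and they solve \eqref{Baxter} with $t$ replaced by $(-1)^Nt$.
\item[(Q2)] The quantum Wronskian $W(\la)=A(\la)B(\la+\ii)-B(\la)A(\la+\ii)$ is a non-zero multiple of $\prod_{j=1}^N\sinh\pi(\la-\delta_j)$ for some $\delta_j\in\BC$.
\item[(Q3)] The joint spectrum at zero momentum is discrete and simple. It consists of those $t$ for which
\begin{equation}\label{Qform}
Q=\frac{A-\zeta B}{W}
\end{equation}
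is entire for some $\zeta\in\BC$.
\end{enumerate}
The function \eqref{Qform} solves \eqref{Baxter}. We call it, or any non-zero multiple of it, the Baxter function of the eigenstate. Two consequences of (Q1)--(Q3) are proved in Appendix \ref{app:Baxter}.

\begin{lem}\label{lem:Qasym}
The Baxter function can be normalized to be real. It has order $1$, and there is a constant $c\neq0$ such that
\begin{equation}\label{Qasym}
Q(\la)=c\,\La^{\ii N\la}\,\Gamma(-\ii\la)^N\big(1+o(1)\big)
\end{equation}
uniformly as $\la\to\infty$ in the half-plane $\Im\la\geq\frac12$.
\end{lem}

\begin{lem}\label{lem:criterion}
Let $t$ be real and monic of degree $N$, with $\sum_k\tau_k=0$. Suppose that \eqref{Baxter} has an entire solution $Q\not\equiv0$ such that, for some $p$,
\[
|Q(\la)|\leq C(1+|\la|)^pe^{-N\pi|\Re\la|/2}\qquad\text{for }|\Im\la|\leq1\,.
\]
Then $t$ belongs to the joint spectrum, and $Q$ is its Baxter function.
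\end{lem}

\subsection{Reality of the Zeros and the Counting Function}\label{sec:Toda-real}

Let $f$ be a real entire function of order less than $2$, which has at least one zero and whose zeros lie in $|\Im\la|\leq\Delta$. De Bruijn's inequality \cite{dB} states that
\begin{equation}\label{deBruijn}
|f(\la+\ii)|>|f(\la-\ii)|\qquad\text{if}\quad\Im\la>\sqrt{\max(\Delta^2-1,0)}\,.
\end{equation}
It can be checked factor by factor in the Hadamard product. For a pair of zeros $a\pm\ii b$ and $\la=x+\ii y$, the squared moduli of the quadratic factor at $\la+\ii$ and at $\la-\ii$ differ by $8y\big((x-a)^2+y^2+1-b^2\big)$.

Suppose now that all zeros $x_j$ of $f$ are real. We define the counting function $\Theta$ of $f$ as a continuous branch of $-\arg\big(\ii^Nf(\la+\ii)\big)$ on $\BR$. Then, for real $\la$,
\begin{equation}\label{Theta}
\ii^Nf(\la+\ii)+\ii^{-N}f(\la-\ii)=2|f(\la+\ii)|\cos\Theta(\la)\,,\qquad
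\Theta'(\la)=\sum_j\frac1{1+(\la-x_j)^2}>0\,.
\end{equation}
By \eqref{deBruijn}, the left side of the first equation has no non-real zeros. Its zeros are therefore simple, and they are the real solutions of $\Theta(\la)\in\pi(\BZ+\frac12)$.

\begin{propn}\label{prop:Toda-real}
For every joint eigenstate, the zeros of $tQ$ are real and simple. Moreover, $|t|$ exceeds $2\La^N$ somewhere between any two consecutive roots of $t$.
\end{propn}
\begin{proof}
By Lemma \ref{lem:Qasym}, the supremum $\Delta$ of the imaginary parts of the zeros of $Q$ is finite, and $Q$ is not of the form $Ce^{b\la}$. By \eqref{Baxter} and \eqref{deBruijn}, $Q$ has no zeros with $\Im\la>\sqrt{\max(\Delta^2-1,0)}$. Hence $\Delta=0$. The first statement now follows from \eqref{Theta}.

Between two roots of $t$ there is a point $\la_*$ with $\Theta(\la_*)\in\pi\BZ$. At this point $|t(\la_*)|=2\La^N|Q(\la_*+\ii)/Q(\la_*)|>2\La^N$.
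\end{proof}

In particular, $t^2-4\La^{2N}$ has $2N$ real simple roots. The quantum spectrum thus lies in the interior of the range of the classical conserved quantities.

Taking the logarithmic derivative of \eqref{Qasym} with the help of Cauchy's estimate, we find for the counting function of $Q$
\begin{equation}\label{density}
\Theta'(\la)=N\log(|\la|/\La)+o(1)\,,\qquad\la\to\pm\infty\,.
\end{equation}
So $\Theta$ is a bijection of $\BR$. The roots of $t$ and the zeros of $Q$ satisfy
\begin{equation}\label{Bethe}
\Theta(\tau_i)=\pi\big(h_i+\tfrac12\big)\,,\qquad\Theta(x_j)=\pi\big(I_j+\tfrac12\big)\,.
\end{equation}
Here $h_1<\dots<h_N$ are integers, called holes, and $(I_j)_{j\in\BZ}$ is the increasing enumeration of the remaining integers. We normalize it by $I_j=j$ for $j\ll0$. Then $0\leq I_j-j\leq N$, and $I_j=j+N$ for $j\gg0$. The numbers appearing in (OT) are
\[
n_i=h_{i+1}-h_i-1\,.
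\]

\section{Classification of the Eigenstates}\label{sec:class}

\subsection{Displacing the Zeros}

Fix any joint eigenstate, and mark its data $t^0$, $Q^0$, $\Theta^0$, $x_j^0$, $h_i^0$, $I_j^0$ with a superscript. We call a real sequence $x=(x_j)_{j\in\BZ}$ admissible if, for some positive integer $a$,
\begin{equation}\label{box}
x^0_{j-a}\leq x_j\leq x^0_{j+a}\qquad\text{for all }j\,.
\end{equation}
By \eqref{density}, an admissible sequence satisfies $x_j-x_j^0\to0$ as $|j|\to\infty$. We define
\begin{equation}
Q_x=Q^0R_x\,,\qquad R_x(\la)=\prod_j\frac{\la-x_j}{\la-x_j^0}\cdot\frac{|\ii-x_j^0|}{|\ii-x_j|}\,.
\end{equation}

\begin{lem}\label{lem:displace}
For admissible $x$, the function $Q_x$ is real entire of order at most $1$, with zeros $x_j$. It has the following properties.
\begin{enumerate}
\item[(i)] Both $R_x$ and $1/R_x$ are polynomially bounded on the line $\Im\la=1$. Furthermore, $R_x(\ii y\pm\ii)/R_x(\ii y)\to1$ as $y\to+\infty$.
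\item[(ii)] A counting function of $Q_x$ is given by the absolutely convergent sum
\begin{equation}\label{Thetax}
\Theta_x(\la)=\Theta^0(\la)+\sum_j\big(\arctan(\la-x_j)-\arctan(\la-x_j^0)\big)\,.
\end{equation}
It is strictly decreasing in each $x_j$. For the shifted sequences $x_j=x^0_{j\pm a}$ it equals $\Theta^0\mp a\pi$. In general $|\Theta_x-\Theta^0|\leq a\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
Each real point lies in at most $2a$ of the open intervals with endpoints $x_j^0$ and $x_j$. Let $\xi$ be the sum of their indicator functions, taken with the sign of $x_j-x_j^0$. Then $|\xi|\leq2a$ and
\[
\log R_x(\la)=\int_\BR\xi(s)\Big(\frac1{s-\la}-\frac{s}{1+s^2}\Big)ds\,.
\]
The product converges absolutely. It turns the Hadamard product of $Q^0$ into one with zeros $x_j$, whose exponent of convergence is again $1$.

On $\Im\la=1$, the real part of the kernel has $L^1$ norm $O(\log(2+|\la|))$. Moreover $|R_x'/R_x|\leq2\pi a/\Im\la$ in the upper half-plane. This proves (i).

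Taking the imaginary part at $\la+\ii$ gives \eqref{Thetax}. For the shifted sequences the sum telescopes, and the general bound follows by monotonicity.
\end{proof}

\subsection{Uniqueness}

\begin{propn}\label{prop:unique}
Two joint eigenstates with the same $\mathbf n$ coincide.
\end{propn}
\begin{proof}
Take one of the states as the reference state, and let $Q$, $\Theta$, $x_j$ belong to the other. Since $\mathbf n$ is the same, we can number the zeros $x_j$ so that $\Theta(x_j)-\Theta^0(x_j^0)$ does not depend on $j$.

By \eqref{Qasym}, $Q/Q^0$ tends to a non-zero constant at both ends of the line $\Im\la=1$. So $\Theta-\Theta^0$ is bounded, and $x$ is admissible. Hadamard's theorem gives $Q=Ce^{b\la}Q_x$ with real $b$, and Lemma \ref{lem:displace}(i) shows that $b=0$. Hence $\Theta-\Theta_x$ is constant. It follows that
\[
\kappa=\Theta_x(x_j)-\Theta^0(x_j^0)=\sum_kd_{jk}\,,\qquad d_{jk}=\arctan(x_j-x_k)-\arctan(x_j^0-x_k^0)\,,
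\]
does not depend on $j$.

Put $u_j=x_j-x_j^0$. The numbers $d_{jk}$ are antisymmetric and have the sign of $u_j-u_k$. As $u$ is bounded, $|d_{jk}|\leq C/\big(1+(x_j^0-x_k^0)^2\big)$. By \eqref{density}, a unit interval at distance $s$ from the origin contains $O(\log(2+s))$ of the $x_j^0$, and $x_j^0=O(1+|j|)$. Summing over $|j|\leq J$, we obtain
\[
(2J+1)\,\kappa=\sum_{|j|\leq J<|k|}d_{jk}=O(\log^3J)\,.
\]
Hence $\kappa=0$.

Since $u_j\to0$, the maximum of $|u_j|$ is attained at some $j$. If it were positive, all $d_{jk}$ with this $j$ would have the same sign, and they would not all vanish. This contradicts $\kappa=0$. Therefore $Q$ is proportional to $Q^0$, and $t=t^0$.
\end{proof}

\subsection{Existence}

\begin{propn}\label{prop:exist}
For any integers $h_1<\dots<h_N$ there is an admissible sequence $x$ with
\begin{equation}\label{fixed}
\Theta_x(x_j)=\pi\big(I_j+\tfrac12\big)\qquad\text{for all }j\,,
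\end{equation}
where $(I_j)$ enumerates the complement of the $h_i$ as in \eqref{Bethe}. The function $Q_x$ is the Baxter function of a joint eigenstate, with $n_i=h_{i+1}-h_i-1$. If $I\leq I^0$ componentwise, one can take $x\leq x^0$. If $I\geq I^0$, one can take $x\geq x^0$.
\end{propn}
\begin{proof}
{\it Step 1: Solving \eqref{fixed}.} For admissible $x$, the function $\Theta_x$ is an increasing bijection of $\BR$. We may therefore define
\[
T(x)_j=\Theta_x^{-1}\big(\pi(I_j+\tfrac12)\big)\,.
\]
By Lemma \ref{lem:displace}(ii), the map $T$ preserves the componentwise order.

Both $I_j-j$ and $I_j^0-j$ take values in $[0,N]$, and they equal $0$ for $j\ll0$ and $N$ for $j\gg0$. For large $a$ we thus have
\[
I^0_{j-a}+a\leq I_j\leq I^0_{j+a}-a\qquad\text{for all }j\,.
\]
The shifted sequences $x_j^\pm=x^0_{j\pm a}$ satisfy $\Theta_{x^\pm}(x_j^\pm)=\pi(I^0_{j\pm a}\mp a+\frac12)$. Consequently $T(x^+)\leq x^+$ and $T(x^-)\geq x^-$.

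The iterates $T^m(x^+)$ therefore decrease and stay above $x^-$. By dominated convergence in \eqref{Thetax}, their limit $x$ solves \eqref{fixed}. It is strictly increasing in $j$, because $I_j$ is. If $I\leq I^0$ or $I\geq I^0$, we may start the iteration at $x^0$ instead, which gives the last assertion.

\smallskip
{\it Step 2: The Baxter equation.} Put
\[
t_x(\la)=\La^N\,\frac{\ii^NQ_x(\la+\ii)+\ii^{-N}Q_x(\la-\ii)}{Q_x(\la)}\,.
\]
By \eqref{Theta} and \eqref{fixed}, $t_x$ is real entire of order at most $1$. It has exactly $N$ zeros $\tau_i$, given by $\Theta_x(\tau_i)=\pi(h_i+\frac12)$. Hence $t_x=Ce^{b\la}\prod_i(\la-\tau_i)$ with real $b$.

Since $Q^0$ has real zeros, $|Q^0(\ii y-\ii)/Q^0(\ii y)|\leq1$ for $y\geq1$. Together with Lemma \ref{lem:displace}(i), this implies $t_x(\ii y)/t^0(\ii y)\to1$ as $y\to+\infty$. So $b=0$ and $C=1$.

\smallskip
{\it Step 3: Decay.} On the line $\Im\la=1$, \eqref{Qasym} and Lemma \ref{lem:displace}(i) give
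\[
|Q_x(\la)|\leq C(1+|\la|)^pe^{-N\pi|\Re\la|/2}\,.
\]
The zeros of $Q_x$ being real, its modulus increases with $|\Im\la|$. The bound therefore holds in the whole strip $|\Im\la|\leq1$. Let $\sigma=\frac1N\sum_i\tau_i$. By Lemma \ref{lem:criterion}, $Q_x(\la+\sigma)$ is the Baxter function of a joint eigenstate.

Finally, $\sigma=0$. Indeed, $\Theta_x(\la+\sigma)-\Theta^0(\la)$ is bounded by \eqref{Qasym}, and $\Theta_x-\Theta^0$ is bounded by Lemma \ref{lem:displace}(ii). For $\sigma\neq0$ this would contradict \eqref{density}.
\end{proof}

\subsection{Ordering of the Levels}

\begin{cor}\label{cor:order}
If $n_j$ is increased by one, the roots $\tau_1,\dots,\tau_j$ strictly decrease, and the roots $\tau_{j+1},\dots,\tau_N$ strictly increase. The energy strictly increases.
\end{cor}
\begin{proof}
Take the state with label $\mathbf n$ as the reference state. The new label can be reached in two ways, which give the same eigenstate by Proposition \ref{prop:unique}.

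First, move the holes $h^0_{j+1},\dots,h^0_N$ one step to the right. Then $I\leq I^0$ and $I\neq I^0$. Hence $x\leq x^0$ and $x\neq x^0$, so that $\Theta_x>\Theta^0$ everywhere. The holes with $i\leq j$ have not moved, and \eqref{Bethe} gives $\tau_i<\tau_i^0$ for them. Second, move $h_1^0,\dots,h_j^0$ one step to the left. In the same way we obtain $\tau_i>\tau_i^0$ for $i>j$.

Choose $m$ strictly between $\tau_j+\tau_j^0$ and $\tau_{j+1}+\tau_{j+1}^0$. As both sets of roots sum to zero,
\[
\sum_i\big(\tau_i^2-(\tau_i^0)^2\big)=\sum_i(\tau_i-\tau_i^0)(\tau_i+\tau_i^0-m)>0\,.\qedhere
\]
\end{proof}

Propositions \ref{prop:Toda-real}, \ref{prop:unique} and \ref{prop:exist}, together with Corollary \ref{cor:order}, prove (OT). In particular, the ground state is the state with $\mathbf n=0$.

\begin{rem}
For $N=2$ the Hamiltonian \eqref{Toda} reduces to the modified Mathieu operator $-\pa_x^2+2\La^2\cosh x$, and $Q$ is the Fourier transform of its eigenfunction. In this case (OT) says that $\vf_n$ has only real, simple zeros, exactly $n$ of which satisfy $k^2<E_n$.
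\end{rem}

\appendix

\section{Asymptotics of the Fourier Transforms}\label{app:saddle}

\begin{proof}[Proof of Lemma \ref{lem:saddle}]
Write $\psi=\psi_n$, taken real, and $F(h)=\int\psi(x)e^{hx}dx$, so that $\vf_n(k)=F(-\ii k)$. By \cite[Theorem 6.1]{Sib},
\begin{equation}\label{Sibuya}
\psi(x)=c\,x^{-M/2}e^{-S(x)}\big(1+o(1)\big)\,,\qquad x\to\infty\,,\quad|\arg x|\leq\frac{\pi}{M+1}\,.
\end{equation}
Here $c\neq0$, and $S'(x)=x^M+\dots$ consists of the terms of degree at least $-1$ in the expansion of $\sqrt{V(x)}$ at infinity. Majorizing the Schr\"odinger equation along rays gives, uniformly in all directions,
\begin{equation}\label{global}
\log|\psi(x)|\leq\big(1+o(1)\big)\frac{|x|^{M+1}}{M+1}\,.
\end{equation}
The bound on the order of $F$ follows from \eqref{Sibuya} on the real axis and the parity of $\psi$.

By parity and reality, it suffices to show that $F(h)\neq0$ for $h=R^Me^{\ii\theta}$ with $0\leq\theta\leq\frac\pi2$, $\Re h\geq\epsilon$ and $R$ large. All estimates below are uniform in $\theta$. Let $x_h=R\big(e^{\ii\theta/M}+o(1)\big)$ be the solution of $S'(x_h)=h$. We move the contour of integration to the horizontal line through $x_h$, and put $x=Rz$ with $z=a+\ii b$.

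Consider first the half-line $a\geq0$. By \eqref{Sibuya} and \eqref{global},
\[
\log|\psi(x)e^{hx}|\leq R^{M+1}\Big(u(z)+o(1)\big(1+|z|^{M+1}\big)\Big)\,,
\]
where $u$ is the continuous function
\[
u(z)=\Re(e^{\ii\theta}z)+\frac1{M+1}\times
\begin{cases}-\Re z^{M+1}\,,&|\arg z|\leq\frac\pi{M+1}\,,\\[2pt] |z|^{M+1}\,,&\text{otherwise}\,.\end{cases}
\]
We examine $u$ on the limiting line $b=\sin(\theta/M)$, in three ranges.
\begin{itemize}
\item For $\arg z>\frac\pi{M+1}$ we have $\pa_au=\cos\theta+a|z|^{M-1}\geq0$.
\item For $\frac\pi{2M}<\arg z\leq\frac\pi{M+1}$ we have $\pa_au=\cos\theta-\Re z^M>0$.
\item For $\arg z\leq\frac\pi{2M}$ we have $\pa_a^2u=-M\Re z^{M-1}<0$, and $\pa_au=0$ at $z=e^{\ii\theta/M}$.
\end{itemize}
Thus $u$ has a unique maximum on the half-line, at $z=e^{\ii\theta/M}$, and this maximum is non-degenerate. The point lies in the interior of the sector of \eqref{Sibuya}, and it has $a>\frac12$. Laplace's method gives for the integral over this half-line
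\[
F_+=c\,x_h^{-M/2}e^{hx_h-S(x_h)}\sqrt{2\pi/S''(x_h)}\,\big(1+o(1)\big)\,.
\]
It also shows that the integral of the modulus is $O(|F_+|)$, and that the part $0\leq a\leq\frac12$ contributes $o(|F_+|)$ to it.

On the other half-line we use $|\psi(-\bar x)|=|\psi(x)|$. The modulus of the integrand at $-a+\ii b$ is that at $a+\ii b$ multiplied by $e^{-2Ra\Re h}$. This factor is at most $1$, and it is at most $e^{-\epsilon R}$ for $a\geq\frac12$. The second half-line therefore contributes $o(|F_+|)$, and $F(h)\neq0$ for large $R$.
\end{proof}

\section{Analytic Properties of the Baxter Functions}\label{app:Baxter}

Stirling's formula and (Q2) give, for $\la=x+\ii y$ with $y$ bounded and $|x|\to\infty$,
\begin{equation}\label{Stirling}
|A|\asymp|x|^{-N(y+\frac12)}e^{N\pi|x|/2}\,,\qquad|B|\asymp|x|^{N(y-\frac12)}e^{N\pi|x|/2}\,,\qquad|W|\asymp e^{N\pi|x|}\,.
\end{equation}
Far up in the upper half-plane $A$ has no zeros, whereas $W$ has. So $A/W$ is not entire, and for the same reason neither is $B/W$.

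\begin{proof}[Proof of Lemma \ref{lem:Qasym}]
By the preceding remark, the constant $\zeta$ in \eqref{Qform} is non-zero and unique. We have $W(\la+\ii)=(-1)^NW(\la)$ and $\overline{W(\bar\la)}=W(\la-\ii)$. Hence $\overline{Q(\bar\la)}$ is again a multiple of an entire function of the form \eqref{Qform}. It is therefore proportional to $Q$, and $Q$ is real up to a constant.

From \eqref{Qform} we obtain
\[
Q(\la)A(\la+\ii)-(-1)^NQ(\la+\ii)A(\la)=\zeta\,.
\]
In terms of the entire function $w(\la)=Q(\la)A(\la-\ii)$, this reads
\begin{equation}\label{recursion}
(-1)^Nw(\la+\ii)=-\zeta+\rho(\la)\,w(\la)\,,\qquad\rho(\la)=\frac{A(\la+\ii)}{A(\la-\ii)}\,.
\end{equation}
By \eqref{AB}, $\rho(\la)=O(|\la|^{-2N})$ as $\la\to\infty$ in $\Im\la\geq-\frac12$. By \eqref{Stirling}, $w(\la)=O(|\la|^N)$ at infinity in the strip $|\Im\la|\leq\frac12$.

One application of \eqref{recursion} shows that $w$ is bounded in $\frac12\leq\Im\la\leq\frac32$. Outside a compact set we have $|w(\la+\ii)|\leq|\zeta|+\frac12|w(\la)|$, so $w$ is bounded in the whole half-plane $\Im\la\geq\frac12$. Using \eqref{recursion} once more, we see that $w(\la)\to(-1)^{N+1}\zeta$ uniformly as $\la\to\infty$ there.

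Now $1/A(\la-\ii)=\La^{N+\ii N\la}\prod_k\Gamma(-\ii\la+\ii\tau_k)\,(1+o(1))$ and $\sum_k\tau_k=0$. This proves \eqref{Qasym}. By reality we get the corresponding formula in $\Im\la\leq-\frac12$, and \eqref{Stirling} shows that $Q$ is bounded in the remaining strip. Hence $Q$ has order $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:criterion}]
For $f=A$ and $f=B$, put
\[
c_f(\la)=Q(\la)f(\la+\ii)-(-1)^NQ(\la+\ii)f(\la)\,.
\]
These functions are entire. By \eqref{Baxter} and (Q1) they have period $\ii$. By the assumed bound and \eqref{Stirling} they are polynomially bounded in the strip $-1\leq\Im\la\leq0$. They are therefore constant.

The identity $QW=c_BA-c_AB$ holds by direct expansion. We have $c_B\neq0$, since $Q\not\equiv0$ and $B/W$ is not entire. Thus $Q$ is a multiple of an entire function of the form \eqref{Qform}, and (Q3) applies.
\end{proof}

\end{document}
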